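\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\newtheorem{example}[propn]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\A}{\mathsf{A}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\khat}{\widehat{\noise}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\otol}{\mathbin{\overline{\otimes}}}
\newcommand{\jt}{\widetilde{\jmath}}
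\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Feynman--Kac perturbations with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Feynman--Kac formula for a quantum stochastic flow on a von Neumann
algebra is extended from bounded coefficients to unbounded operators and
forms. The hypothesis is Kato's condition, strengthened by a Dini condition
on its rate. Although superfluous classically, the Dini condition is shown to
be sharp here. The multipliers come from a bijection between additive and
multiplicative cocycles of the flow, which also accommodates distributional
coefficients. The quasicontractive multiplier cocycles having bounded
coefficients are characterised by a Lipschitz condition on their expectation,
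with neither separability nor Markov regularity assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Noncommutative Feynman--Kac formulae go back to Accardi (\cite{Acc}). They
were obtained for flows driven by Brownian motion in \cite{LiS} and \cite{BP},
and for an arbitrary quantum stochastic (QS) flow $j$ on a von Neumann algebra
$\A$ by Belton, Lindsay and Skalski (\cite{BLS},\cite{BLS2}). Theorem~8.1 of
\cite{BLS} perturbs the expectation semigroup $\cP^0$ of $j$ to a semigroup
whose generator extends
\begin{equation}\label{formal}
x\mapsto \cL(x)+l_1^*\delta(x)+l_1^*\pi(x)l_2+\delta(x^*)^*l_2+k_1^*x+xk_2,
\end{equation}
where $\cL$, $\delta$ and $\pi$ are the structure maps of $j$. The
coefficients $k_i$ and $l_i$ are bounded there, and remain so in the
$C^*$-algebraic theory of Belton and Wills (\cite{BW}). The classical formula,
by contrast, applies throughout the Kato class (\cite{AiS}). Certain unbounded
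drifts on $B(L^2(\mathbb R^d))$ were treated by Bahn, Ko and Park (\cite{BKP}),
using minimal semigroups in place of a Feynman--Kac formula. Their drifts are
twice differentiable and may grow at infinity; neither class of examples, theirs
or ours, contains the other.

Our main result, Theorem~\ref{main}, holds for every QS flow. It allows $k_i$
and $l_i^*l_i$ to be any forms dominated by a selfadjoint operator $V\ge1$
which is affiliated to $\A$ and satisfies
\begin{equation}\label{dini}
\int_0^1\Bigl\|\int_0^t\cP^0_s(V)\,ds\Bigr\|^{1/2}\,\frac{dt}{t}<\infty .
\end{equation}
The case $V=1$ is the theorem of \cite{BLS}. Kato's condition asks only that
the norm in \eqref{dini} tend to zero with $t$. This is not enough in the
noncommutative setting: every sufficiently regular rate which violates
\eqref{dini} admits a counterexample (Theorem~\ref{sharp}). For instance, the
rate $|\log t|^{-\alpha}$ suffices if and only if $\alpha>2$. We also improve
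the two characterisations of perturbation processes in Theorems~6.1 and~6.3
of \cite{BLS}, replacing their hypotheses by one Lipschitz condition which is
necessary and sufficient (Theorem~\ref{char}).

The proof of the main result rests on a bijection between additive and
multiplicative cocycles. The closest precedent is due to Hellmich, K\"ostler
and K\"ummerer (\cite{HKK}). Their noise is more general, but their shift fixes
the initial algebra, which corresponds to trivial $j$ and bounded
coefficients. Our construction follows the pattern of the sewing lemma
(\cite{FPM}), with martingale terms and means estimated separately, as in L\^e's
stochastic version (\cite{Le}). The condition imposed on the means is modelled
on the zero-energy additive functionals of classical theory (see \cite{Che}).
Khasminskii's lemma is replaced by Rademacher--Menshov chaining. That some
loss should be expected is suggested by the failure of the Carleson embedding
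theorem for operator-valued measures (\cite{NPTV}).

Section~\ref{s:prelim} fixes the setting and states the results quoted from
\cite{BLS}. The two basic estimates are proved in Section~\ref{s:dyadic} and the
bijection in Section~\ref{s:cocycles}. Perturbation processes are characterised
in Section~\ref{s:char}. Section~\ref{s:weights} constructs the cocycles
belonging to unbounded coefficients, Section~\ref{s:FK} contains the
Feynman--Kac formulae, and Section~\ref{s:sharp} the counterexamples.

\medskip\noindent
\emph{General notation.} Inner products are linear on the right, $\otol$ is the
ultraweak tensor product, $E_\xi$ is the map $u\mapsto u\ot\xi$ and
$E^\xi:=E_\xi^*$. For an interval $K$, the function $f_K$ is $1_Kf$, vectors
being regarded as constant functions. All $O$-estimates are for $t\to0^+$
unless a sequence is involved. No Hilbert space is assumed to be separable.

\section{Quantum stochastic preliminaries}\label{s:prelim}

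Let $\A$ be a von Neumann algebra on $\init$, let $\noise$ be a Hilbert space,
and put $\khat=\mathbb C\oplus\noise$ and $\widehat c=(1,c)$. Let $\Delta$ be the
projection of $\khat$ onto $\noise$. Write $\cF$ for the symmetric Fock space
over $L^2(\mathbb R_+;\noise)$, with exponential vectors $\ve(f)$ and vacuum
$\Omega=\ve(0)$, and set $\N=B(\cF)$ and $\cH=\init\ot\cF$. For QS calculus we
refer to \cite{Lin}; a tilde denotes ampliation by $\khat$.

Throughout, $j$ is a \emph{QS flow}: an adapted, pointwise ultraweakly
continuous family of normal unital *-homomorphisms $j_t:\A\to\A\otol\N$ such
that $j_0(x)=x\ot I$ and $j_{s+t}=J_s\circ j_t$. Here $J$ is the ultraweakly
continuous semigroup of normal unital *-endomorphisms of $\A\otol\N$ given by
\begin{equation}\label{J}
\ip{\zeta\ot\ve(f_{[s,\infty[})}{J_s(T)\,\zeta'\ot\ve(f'_{[s,\infty[})}
=\ip{\zeta}{j_s\bigl(E^{\ve(f(\cdot+s))}TE_{\ve(f'(\cdot+s))}\bigr)\zeta'}
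\end{equation}
for $\zeta,\zeta'\in\init\ot\cF_{[0,s[}$. A \emph{multiplier cocycle} is an
adapted, weakly measurable family $Y$ in $\A\otol\N$ with $Y_0=I$ and
$Y_{s+t}=J_s(Y_t)Y_s$. It is \emph{quasicontractive} if
$\|Y_t\|\le e^{\beta t}$ for some $\beta$ and all $t$.

Let $P_t$ be the projection onto
$\cH_t:=\init\ot\cF_{[0,t[}\ot\Omega$. We identify $\init$ with $\cH_0$ and $\A$
with the corner $P_0(\A\otol\N)P_0$. Thus $1=P_0$, whereas $I$ is the identity
operator on $\cH$. With $\E T:=P_0TP_0$ and $\cP^0_t:=\E\circ j_t$,
\begin{equation}\label{basic}
J_s(P_t)=P_{s+t},\quad J_s(x)=j_s(x)P_s,\quad
P_sJ_{s+t}(x)P_s=J_s(\cP^0_t(x))\qquad(x\in\A).
\end{equation}
Set $\X_t:=P_t(\A\otol\N)P_0$. If $z\in\X_t$ and $z^\circ:=z-\E z$ then
$z^*z\in\A$ and
\begin{equation}\label{orth}
J_s(z)=P_{s+t}J_s(z)P_s,\quad P_sJ_s(z)=J_s(\E z),\quad
J_s(z^\circ)=(P_{s+t}-P_s)J_s(z).
\end{equation}

Define $W_t:\khat\ot\init\to\cH$ by
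$W_t((\alpha,c)\ot u)=t^{-1/2}u\ot(\alpha\Omega+c_{[0,t[})$. The
\emph{stochastic derivative} of $j$ is the ultraweak limit
\[
\theta(x)=\lim_{t\to0^+}W_t^*\bigl(j_t(x)-x\ot I\bigr)W_t
=\begin{bmatrix}\cL(x)&\delta(x^*)^*\\ \delta(x)&\pi(x)-I_\noise\ot x\end{bmatrix},
\]
with domain the set of $x$ for which the limit exists. This is a selfadjoint
subspace of $\A$ containing $1$.

\begin{thm}[\cite{BLS}, Theorems 1.10, 4.1, 4.5, 5.2 and 8.1]\label{known}\
\begin{enumerate}
\item[(a)] For $F\in B(\khat)\otol\A$, the equation $Y_0=I$,
$dY_t=\jt_t(F)\widetilde Y_t\,d\Lambda_t$ has a unique strong solution
$Y^{j,F}$. If $F^*+F+F^*\Delta F\le\beta\Delta^\perp$ then $Y^{j,F}$ is a
strongly continuous multiplier cocycle and $\|Y^{j,F}_t\|\le e^{\beta t/2}$.
\item[(b)] For $x\in\Dom\theta$, the equation
$dj_t(x)=\jt_t(\theta(x))\,d\Lambda_t$ holds strongly. In particular
$\|(j_t(x)-x\ot I)P_0\|=O(t^{1/2})$.
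\item[(c)] For $k\in\A$ and $l\in|\noise\rangle\otol\A$, put $Y^{k,l}:=Y^{j,F}$
with $F=\left[\begin{smallmatrix}k&-l^*\\ l&0\end{smallmatrix}\right]$. The
inequality in \textup{(a)} then reads $k^*+k+l^*l\le\beta$. The maps
$x\mapsto\E[(Y^{k_1,l_1}_t)^*j_t(x)Y^{k_2,l_2}_t]$ form an ultraweakly continuous
normal semigroup whose weak*-generator extends \eqref{formal} on $\Dom\theta$.
It is unital if $k_1^*+l_1^*l_2+k_2=0$.
\end{enumerate}
\end{thm}

\section{Dyadic estimates}\label{s:dyadic}

Put $h_m=2^{-m}$. For $m\ge p\ge0$, $z\in\X_{h_m}$ and $c\in\A$, define
\begin{gather*}
\Sigma_{m,p}(z)=\sum_{0\le ih_m<h_p}J_{ih_m}(z)P_0\in\X_{h_p},\qquad
S_{m,p}(c)=\sum_{0\le ih_m<h_p}\cP^0_{ih_m}(c),\\
[z]_{m,p}=\|S_{m,p}(z^*z)\|^{1/2}.
\end{gather*}
Then $\Sigma_{p,q}\circ\Sigma_{m,p}=\Sigma_{m,q}$, and likewise for $S$. Since
$[z]_{m,p}$ is the norm of the column $(J_{ih_m}(z)P_0)_i$, it defines a norm
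on $\X_{h_m}\supset\A$, and
\[
\|z\|=[z]_{m,m}\le[z]_{m,p}\le2^{(m-p)/2}\|z\|.
\]

A path $\xi:[0,T]\to\cH$ is \emph{adapted} if $\xi_s\in\cH_s$ for all $s$. When
$T$ is a multiple of $h_n$, and $p>n$, set
\[
D^0_n(\xi)^2=\sum_{0\le ih_n<T}\|\xi_{ih_n}\|^2,\qquad
D_p(\xi)^2=\sum_{0\le ih_p<T}\|\xi_{(i+1)h_p}-\xi_{ih_p}\|^2 .
\]

\begin{lemma}\label{chain}
Let $\xi$ be adapted, let $c\in\A_+$, and let $m\ge n$ and $h=h_m$. Then
\begin{equation}\label{chain1}
\Bigl(\sum_{0\le ih<T}\ip{\xi_{ih}}{J_{ih}(c)\xi_{ih}}\Bigr)^{1/2}
\le\|S_{m,n}(c)\|^{1/2}D^0_n(\xi)+\sum_{p=n+1}^m\|S_{m,p}(c)\|^{1/2}D_p(\xi).
\end{equation}
Consequently
\begin{equation}\label{chain2}
\Bigl\|\sum_{0\le ih<h_n}J_{ih}(c)\Bigr\|^{1/2}\le\sum_{p=n}^m\|S_{m,p}(c)\|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s(p)$ be the largest multiple of $h_p$ not exceeding $s$. For $s=ih$,
\[
\xi_s=\xi_{s(n)}+\sum_{p=n+1}^m(\xi_{s(p)}-\xi_{s(p-1)}).
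\]
If $r$ is a multiple of $h_p$ then, for $s\in[r,r+h_p[$, the term of level $p$
is a fixed vector $\eta\in\cH_r$. This vector is $\xi_r$ if $p=n$, and is $0$ or
$\xi_r-\xi_{r-h_p}$ otherwise. By \eqref{basic},
\[
\sum_{r\le ih<r+h_p}\ip{\eta}{J_{ih}(c)\eta}=\ip{\eta}{J_r(S_{m,p}(c))\eta}
\le\|S_{m,p}(c)\|\,\|\eta\|^2 .
\]
Sum over $r$, and then use Minkowski's inequality in $p$, to obtain
\eqref{chain1}. For \eqref{chain2} take $T=h_n$ and $\xi_s=P_s\zeta$; then
$D^0_n(\xi)$ and each $D_p(\xi)$ are at most $\|\zeta\|$.
\end{proof}

A \emph{modulus} is a summable sequence $\rho$ of positive numbers, and
$\bar\rho_n:=\sum_{m\ge n}\rho_m$. A \emph{germ} is a family
$g=(g_{h_m})_{m\ge n}$ with $g_{h_m}\in\X_{h_m}$. Given $\rho$, the germs for which
\[
\|g\|_n:=\sup_{m\ge p\ge n}\max\Bigl\{\frac{[g_{h_m}]_{m,p}}{\rho_p},\
\frac{[\E g_{h_m}]_{m,p}}{\rho_m\rho_p},\
\frac{[(\E g_{h_m})^*]_{m,p}}{\rho_m\rho_p}\Bigr\}
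\]
is finite form a Banach space. This norm does not increase when $n$ or $\rho$
is increased.

\begin{propn}\label{bilinear}
Suppose that $\bar\rho_n\le1$. For germs $g$ and $g'$ of finite norm, and
$p\ge n$, the $m$th term of the series
\[
\cI(g,g')_{h_p}:=\sum_{m>p}\Sigma_{m-1,p}\bigl(J_{h_m}(g_{h_m})\,g'_{h_m}\bigr)
\]
has norm at most $2\rho_m\|g\|_n\|g'\|_n$. Moreover
$\|\cI(g,g')\|_n\le2\bar\rho_n\|g\|_n\|g'\|_n$.
\end{propn}

\begin{proof}
Assume that $\|g\|_n=\|g'\|_n=1$ and fix $m>p\ge q\ge n$. Write $h=h_m$,
$z=g_h$, $z'=g'_h$ and $b=\E z$. The $m$th term is $R=XX'$, for the row and
column
\[
X=\bigl(J_{(2i+1)h}(z)\bigr)_i,\qquad X'=\bigl(J_{2ih}(z')P_0\bigr)_i
\qquad(0\le2ih<h_p).
\]
Split $X$ according to $z=z^\circ+b$. By \eqref{orth}, the entries of the first
row have orthogonal ranges, so its norm is at most $\|z\|\le\rho_m$. By
\eqref{chain2} with $c=bb^*$, the second has norm at most $\rho_m\bar\rho_p$.
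Hence $\|X\|\le2\rho_m$. The entries of $P_0X$ are $P_0J_{(2i+1)h}(b)$, so
\[
P_0XX^*P_0\le S_{m,p}(bb^*),\qquad X'^*X'\le S_{m,p}(z'^*z').
\]
In particular $\|P_0X\|\le\rho_m\rho_p$ and $\|X'\|\le\rho_p$. For
$B:=\E R=P_0XX'$ it follows that
\begin{gather*}
R^*R\le4\rho_m^2\,S_{m,p}(z'^*z'),\qquad
B^*B\le\rho_m^2\rho_p^2\,S_{m,p}(z'^*z'),\\
BB^*\le\rho_p^2\,S_{m,p}(bb^*).
\end{gather*}
Applying the positive map $S_{p,q}$ gives $[R]_{p,q}\le2\rho_m\rho_q$ and
$[B]_{p,q},[B^*]_{p,q}\le\rho_m\rho_p\rho_q$. Take $q=p$ for the first claim,
and sum over $m$ for the second.
\end{proof}

Separating the first term of the series shows that, with $h=h_{p+1}$,
\begin{equation}\label{rec}
\cI(g,g')_{2h}=J_h(g_h)g'_h+\Sigma_{p+1,p}\bigl(\cI(g,g')_h\bigr).
\end{equation}

\section{Additive and multiplicative cocycles}\label{s:cocycles}

\begin{defn}\label{d:cocycle}
Let $g_t\in\X_t$ for $t\ge0$, with $g_0=0$ and $\|g_t\|\to0$ as $t\to0^+$.
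Suppose that, for some $\sigma\in\{0,1\}$,
\begin{equation}\label{coc}
g_{s+t}=g_s+J_s(g_t)(1+\sigma g_s)\qquad(s,t\ge0).
\end{equation}
If $\sigma=0$ then $g$ is an \emph{additive cocycle}. If $\sigma=1$ then $M:=1+g$
is a \emph{multiplicative cocycle}, and \eqref{coc} reads
$M_{s+t}=J_s(M_t)M_s$. In either case the cocycle is \emph{admissible} if, for
some modulus $\rho$ and some $n$,
\begin{equation}\label{adm}
\|g_{h_m}\|\le\rho_m,\qquad
[\E g_{h_m}]_{m,p},\ [(\E g_{h_m})^*]_{m,p}\le\rho_m\rho_p\qquad(m\ge p\ge n).
\end{equation}
\end{defn}

\begin{rems}
A sufficient condition for admissibility is
\begin{equation}\label{suff}
\sum_m\bigl(\|g_{h_m}\|+2^{m/2}\|\E g_{h_m}\|\bigr)<\infty;
\end{equation}
take $\rho_m$ to be the $m$th term plus $2^{-m/2}$.

Every multiplicative cocycle has the form $YP_0$ for a multiplier cocycle $Y$.
Indeed, write $M_t=M_{t)}\ot\dyad\Omega\Omega$ with
$M_{t)}$ acting on $\init\ot\cF_{[0,t[}$, and put $Y_t=M_{t)}\ot I$. Then
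$Y_tP_t=M_t$, and the adapted operators $Y_{s+t}$ and $J_s(Y_t)Y_s$ are equal
because both give $M_{s+t}$ on multiplication by $P_{s+t}$.
\end{rems}

\begin{lemma}\label{extend}
Let $g$ be a germ with $\|g_{h_m}\|\le\rho_m$ for $m\ge n$, which satisfies
\eqref{coc} whenever $s=t=h_m$ and $m>n$. Then $g$ has a unique extension as in
Definition~\ref{d:cocycle}. On each compact interval the extension has a bound
and a modulus of norm continuity depending only on $\rho$ and $n$.
\end{lemma}

\begin{proof}
For $t$ a multiple of $h=h_m$, define $g_t$ by iterating \eqref{coc} in steps of
$h$. By hypothesis the result is independent of $m$, and \eqref{coc} holds for
dyadic rational $s$ and $t$. It implies that
\[
1+\|g_{s+t}\|\le(1+\|g_s\|)(1+\|g_t\|),\qquad
\|g_{s+t}-g_s\|\le\|g_t\|(1+\|g_s\|).
\]
Binary expansion gives $\|g_t\|\le\exp(\bar\rho_p)-1$ for dyadic $t<2h_p$, when
$p\ge n$. The asserted bounds follow, and $g$ extends by continuity. Identity
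\eqref{coc} persists because $J$ is ultraweakly continuous. The same
inequalities show that every cocycle is norm continuous, whence uniqueness.
\end{proof}

\begin{lemma}\label{square}
If $g$ satisfies \eqref{coc} and \eqref{adm}, and $\bar\rho_n\le1/2$, then
$\|g\|_n\le5$.
\end{lemma}

\begin{proof}
Fix $p\ge n$ and put $Q_m=[g^\circ_{h_m}]_{m,p}$, so that $Q_p\le\rho_p$. Let
$m>p$ and $h=h_m$. Multiplying \eqref{coc} on the left by $I-P_0$ gives
\[
g_h^\circ+J_h(g_h^\circ)P_0
=g_{2h}^\circ-(I-P_0)\bigl(J_h(\E g_h)P_0+\sigma J_h(g_h)g_h\bigr).
\]
Apply $J_{2ih}$, evaluate at a unit vector of $\init$, and take the $\ell^2$-norm
over $0\le2ih<h_p$. The two terms on the left are orthogonal, by \eqref{orth},
and therefore
\[
Q_m\le Q_{m-1}+[\E g_h]_{m,p}+\|g_h\|\,[g_h]_{m,p}
\le Q_{m-1}+\rho_m\rho_p+\rho_m(Q_m+\rho_m\rho_p).
\]
Thus $(1-\rho_m)Q_m\le Q_{m-1}+2\rho_m\rho_p$. As
$\prod_{m\ge n}(1-\rho_m)\ge1/2$, iteration yields $Q_m\le4\rho_p$, and so
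$[g_h]_{m,p}\le5\rho_p$.
\end{proof}

\begin{thm}\label{exp}
There is a bijection $\Exp$ from the admissible additive cocycles onto the
admissible multiplicative cocycles, with the following properties.
\begin{enumerate}
\item[(a)] Let $M=\Exp a$ and let $t>0$ be a dyadic rational. In norm, as
$h=h_m\to0$,
\[
J_{t-h}(1+a_h)\cdots J_h(1+a_h)(1+a_h)\to M_t,\qquad
\sum_{0\le ih<t}J_{ih}(M_h-1)P_0\to a_t .
\]
\item[(b)] If $a$ satisfies \eqref{adm} and $\bar\rho_n\le1/80$ then
$\|\Exp a-1\|_n\le10$.
\item[(c)] Suppose that $a$ and $a^{(r)}$, for $r\ge1$, satisfy \eqref{adm} with
the same $\rho$ and $n$, and that $a^{(r)}_t\to a_t$ strongly for each $t$. Then
$(\Exp a^{(r)})_t\to(\Exp a)_t$ strongly, with bounds uniform in $r$ and
locally uniform in $t$.
\end{enumerate}
\end{thm}

\begin{proof}
The correspondence is given by the equation for germs
\begin{equation}\label{fix}
g=a+\cI(g,g),\qquad M=1+g .
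\end{equation}
If \eqref{fix} holds then, by \eqref{rec} with $h=h_{p+1}$,
\begin{equation}\label{defect}
g_{2h}-\Sigma_{p+1,p}(g_h)-J_h(g_h)g_h=a_{2h}-\Sigma_{p+1,p}(a_h).
\end{equation}
Thus $g$ satisfies \eqref{coc} at $s=t=h$ with $\sigma=1$ exactly when $a$ does
so with $\sigma=0$.

Let $a$ be an admissible additive cocycle, and increase $n$ until
$\bar\rho_n\le1/80$. Then $\|a\|_n\le5$, by Lemma~\ref{square}. By
Proposition~\ref{bilinear}, $g\mapsto a+\cI(g,g)$ maps the closed ball of
radius $10$ to itself, with Lipschitz constant at most $1/2$. By \eqref{defect}
and Lemma~\ref{extend}, its fixed point extends to give a multiplicative
cocycle $\Exp a$, admissible with modulus $10\rho$. Conversely, if $M=1+g$ is
admissible then $\|g\|_n\le5$ for large $n$, and $a:=g-\cI(g,g)$ has norm at most
$6$. It extends in the same way to an admissible additive cocycle.

Suppose that $g$ and $g'$ both solve \eqref{fix} and have finite norm, possibly
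for different moduli. Passing to the sum $\rho$ of these moduli gives
$\|g-g'\|_n\le C\bar\rho_n\|g-g'\|_n$, with $C$ independent of large $n$. So $g$
and $g'$ agree at all small $h_m$. Hence $\Exp$ is well defined and bijective,
and (b) holds.

On the set of all germs with $\|a\|_n\le5$, the Picard iterates for \eqref{fix}
converge uniformly in $a$. Each iterate depends continuously on $a$ for
convergence at every $h_m$, whether in norm or strongly. This is because
multiplication and the maps $J_s$ are continuous on bounded sets for both
topologies, and the series for $\cI$ is dominated by a multiple of
$\sum\rho_m$. The fixed point therefore has the same continuity. This proves
(c) at the times $h_m$, hence at all dyadic times, and hence at all times by the
equicontinuity in Lemma~\ref{extend}.

It suffices to prove (a) for $t=h_p$ with $p\ge n$. Replace $a$ by the germ which
agrees with it at $h_n,\dots,h_m$ and vanishes afterwards. The corresponding
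fixed point vanishes beyond $h_m$ and equals $a_{h_m}$ at $h_m$. By
\eqref{defect}, its value at $h_p$ is the product in (a), minus $1$. The first
limit now follows from the continuity just established. For the second,
\eqref{coc} and induction give
\[
\Sigma_{m,p}(g_{h_m})=g_{h_p}-\sum_{q=p+1}^m
\Sigma_{q-1,p}\bigl(J_{h_q}(g_{h_q})g_{h_q}\bigr),
\]
which tends to $g_{h_p}-\cI(g,g)_{h_p}=a_{h_p}$.
\end{proof}

\begin{propn}\label{bdd}
For $k\in\A$ and $l\in|\noise\rangle\otol\A$, the formula
\[
a^{k,l}_tu=\int_0^tj_s(k)u\,ds+\int_0^t\jt_s(l)u\,dA^\dagger_s\qquad(u\in\init)
\]
defines an admissible additive cocycle, and $\Exp a^{k,l}=Y^{k,l}P_0$.
\end{propn}

\begin{proof}
For a continuous adapted path $\xi$, let $\mathcal A_t(\xi)$ be the right-hand side
with $\xi_s$ in place of $u$. The creation integral is orthogonal to $\cH_0$ and
has squared norm $\int_0^t\|\jt_s(l)\xi_s\|^2ds$. Thus
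\begin{equation}\label{Aest}
\|\mathcal A_t(\xi)\|\le(t\|k\|+t^{1/2}\|l\|)\sup_{s\le t}\|\xi_s\|,\qquad
\|P_0\mathcal A_t(\xi)\|\le t\|k\|\sup_{s\le t}\|\xi_s\| .
\end{equation}
Put $a=a^{k,l}$. For step functions $f$,
\[
E^{\ve(f)}a_tE_\Omega=\int_0^tE^{\ve(f)}j_r\bigl(k+E^{f(r)}l\bigr)E_\Omega\,dr .
\]
So $a_t\in\X_t$. By \eqref{J} and the identity $J_s\circ j_r=j_{s+r}$, the
operator $E^{\ve(f)}J_s(a_t)E_\Omega$ is the same integral taken over
$[s,s+t]$. Hence $a$ is additive.

The family $M=Y^{k,l}P_0=1+g$ satisfies $M_{s+t}=J_s(M_t)M_s$, and its
differential equation gives $g_tu=\mathcal A_t(M_\cdot u)$. By \eqref{Aest}, both
$a$ and $g$ satisfy \eqref{suff}. The difference $d=g-a$ is given by
$d_tu=\mathcal A_t(g_\cdot u)$, so $\|d_t\|=O(t)$ and $\|\E d_t\|=O(t^{3/2})$. By
orthogonality,
\[
\|\Sigma_{m,p}(d_{h_m})\|\le2^{m/2}\|d_{h_m}\|+2^m\|\E d_{h_m}\|\to0 .
\]
The second limit in Theorem~\ref{exp}(a) now shows that $\Exp^{-1}M=a$.
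\end{proof}

\section{Characterisation of perturbation processes}\label{s:char}

\begin{thm}\label{char}
Let $Y$ be a quasicontractive multiplier cocycle for $j$.
\begin{enumerate}
\item[(a)] If $\|\E Y_t-1\|=O(t^\alpha)$ for some $\alpha\in\,]1/2,1]$ then
$YP_0=\Exp a$ for a unique admissible additive cocycle $a$.
\item[(b)] $Y=Y^{j,F}$ for some $F\in B(\khat)\otol\A$ if and only if
$\|\E Y_t-1\|=O(t)$. In this case $Y$ and $Y^*$ are strongly continuous.
\end{enumerate}
\end{thm}

\begin{proof}
If $\|Y_t\|\le e^{\beta t}$ with $\beta\ge0$ then expanding the square gives
\begin{equation}\label{half}
\|(Y_t-I)P_0\|^2,\ \|(Y_t^*-I)P_0\|^2\le e^{2\beta t}-1+2\|\E Y_t-1\| .
\end{equation}
Part (a) follows from this, \eqref{suff} and Theorem~\ref{exp}.

(b) If $Y=Y^{j,F}$ then $\E Y_t-1=\int_0^t\E[j_s(k)Y_s]\,ds$, where $k$ is the top
left entry of $F$, and this is $O(t)$.

Conversely, assume the Lipschitz condition. By \eqref{half}, all four entries of
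\[
F_t:=W_t^*(Y_t-I)W_t\in B(\khat)\otol\A
\]
are bounded as $t\to0^+$. Choose a net of times tending to $0$ along which $F_t$
converges ultraweakly, to $F$ say. For $c\in\noise$ put
$\ve^c_t=\ve(c_{[0,t[})$. Since $\ve^c_t=\Omega+c_{[0,t[}+O(t)$, \eqref{half}
yields
\begin{gather}
\|(Y_t-I)E_{\ve^c_t}\|+\|(Y^*_t-I)E_{\ve^c_t}\|=O(t^{1/2}),\label{c1}\\
E^{\ve^c_t}(Y_t-I)E_{\ve^d_t}=t\,E^{\widehat c}F_tE_{\widehat d}+O(t^{3/2}).
\label{c2}
\end{gather}
We have $Y_{s+t}-Y_s=J_s(Y_t-I)Y_s$ and $Y^*_{s+t}-Y^*_s=Y_s^*J_s(Y_t^*-I)$. Let
$f$ be a step function which is constant on $[s,s+t[$. By \eqref{J} and
\eqref{c1}, each of these operators maps $u\ot\ve(f)$ to a vector of norm
$O(t^{1/2})$, locally uniformly in $s$. Being locally bounded, $Y$ and $Y^*$
are therefore strongly continuous.

For step functions $f$ and $f'$, and $c,d\in\noise$, define maps on $\A$ by
\[
\Theta_s(x)=E^{\ve(f)}j_s(x)Y_sE_{\ve(f')},\qquad
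\cQ_t(x)=e^{-t\ip cd}E^{\ve^c_t}j_t(x)Y_tE_{\ve^d_t}.
\]
By \eqref{J}, $\Theta_{s+t}=\Theta_s\circ\cQ_t$ if $f=c$ and $f'=d$ on $[s,s+t[$,
and $\cQ$ is an ultraweakly continuous semigroup of normal maps. Its predual
semigroup is thus strongly continuous, so $\int_0^t\cQ_s\,ds$ is a normal map.
By \eqref{c2}, $h^{-1}(\cQ_h(1)-1)\to E^{\widehat c}FE_{\widehat d}$ ultraweakly
along the chosen net. Passing to the limit in
\[
\int_0^t\cQ_s\Bigl(\frac{\cQ_h(1)-1}{h}\Bigr)ds
=\frac1h\int_t^{t+h}\cQ_s(1)\,ds-\frac1h\int_0^h\cQ_s(1)\,ds
\]
gives $\cQ_t(1)-1=\int_0^t\cQ_s(E^{\widehat c}FE_{\widehat d})\,ds$. Summing over
the intervals on which $f$ and $f'$ are constant, we obtain
\[
E^{\ve(f)}(Y_t-I)E_{\ve(f')}
=\int_0^t\Theta_s\bigl(E^{\widehat{f(s)}}FE_{\widehat{f'(s)}}\bigr)\,ds .
\]
The right-hand side is the corresponding matrix element of
$\int_0^t\jt_s(F)\widetilde Y_s\,d\Lambda_s$, an integral which exists because
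its integrand is strongly continuous. So $Y$ is a strong solution, and
$Y=Y^{j,F}$ by Theorem~\ref{known}(a).
\end{proof}

\begin{rem}
Theorem~6.1 of \cite{BLS} assumes that $Y$ and $Y^*$ are strongly continuous and
that the whole matrix $F_t$ converges; it is a characterisation when $\init$ and
$\noise$ are separable. Theorem~6.3 of \cite{BLS} assumes that $j$ and
$j(\cdot)Y$ are Markov regular. Either set of hypotheses implies the Lipschitz
condition in (b).
\end{rem}

\section{Cocycles with unbounded coefficients}\label{s:weights}

Let $V\ge1$ be a selfadjoint operator affiliated to $\A$. For $r\in\mathbb N$ put
$e_r=1_{[1,r]}(V)$ and $V_r=Ve_r$.

\begin{defn}
$V$ is a \emph{Dini--Kato weight} if the increasing limits
\[
c_t:=\sup_r\int_0^t\cP^0_s(V_r)\,ds
\]
exist in $\A$ and $\int_0^1\|c_t\|^{1/2}\,dt/t<\infty$. A pair $(k,l)$ is
\emph{dominated by $V$} if
\[
k=V^{1/2}\kappa V^{1/2}\quad\text{and}\quad l=\lambda V^{1/2},\qquad
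\text{where }\kappa\in\A,\ \lambda\in|\noise\rangle\otol\A,
\]
with $k$ understood as a form on $\Dom V^{1/2}$. Its \emph{truncations} are the
bounded operators $k^{(r)}=V_r^{1/2}\kappa V_r^{1/2}$ and
$l^{(r)}=\lambda V_r^{1/2}$.
\end{defn}

For the rest of this section $V$ is a Dini--Kato weight and $(k,l)$ is dominated
by it. As $c_t$ increases with $t$, the sequence
$\gamma_m:=\|c_{h_m}\|^{1/2}$ is a modulus. Also $S_{m,p}(c_{h_m})=c_{h_p}$.

Since $j_s$ is normal and unital, it carries the spectral measure of $V^{1/2}$
to that of a selfadjoint operator $j_s(V^{1/2})$, and $j_s(e_r)\uparrow I$. On
$L^2([0,T];\cH)$, let $\widehat y$ denote multiplication by $s\mapsto j_s(y)$,
ampliated where necessary, and let $\Pi_r:=\widehat{e_r}$. Then $\Pi_r\to I$
strongly.

\begin{lemma}\label{embed}
Let $\xi$ be a continuous adapted path on $[0,T]$, where $T$ is a multiple of
$h_n$, and suppose that
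\[
N(\xi):=\gamma_nD^0_n(\xi)+\sum_{p>n}\gamma_pD_p(\xi)<\infty .
\]
Then $(\Gamma\xi)_s:=j_s(V^{1/2})\xi_s$ is defined for almost all $s$, and
$\|\Gamma\xi\|_{L^2}\le N(\xi)$.
\end{lemma}

\begin{proof}
Apply \eqref{chain1} with $c=\int_0^{h_m}\cP^0_s(V_r)\,ds$, for which
$\|S_{m,p}(c)\|\le\gamma_p^2$. By \eqref{basic}, this gives
\[
\int_0^T\|j_s(V_r^{1/2})\xi_{s(m)}\|^2ds\le N(\xi)^2 .
\]
Let $m\to\infty$, and then let $r\to\infty$ using monotone convergence.
\end{proof}

\begin{propn}\label{singular}
The cocycles $a^{(r)}:=a^{k^{(r)},l^{(r)}}$ converge strongly, at each time, to an
additive cocycle $a^{k,l}$. All of these satisfy \eqref{adm} with $n=0$ and a
common modulus $\rho$.
\end{propn}

\begin{proof}
Define $G_t:\cH\to L^2([0,t];\cH)$ by $G_t\zeta=\Gamma(P_\cdot\zeta)$. By
Lemma~\ref{embed}, $G_t$ is bounded, and $\|G_t\|\le\bar\gamma_0$ for $t\le1$.
Furthermore $(G_tP_0)^*G_tP_0=c_t$. Let $\mathcal J$ be the creation integral,
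which is isometric on square-integrable adapted paths. Then
\[
a^{(r)}_t=G_t^*\Pi_r\widehat\kappa\,\Pi_rG_tP_0+\mathcal J\widehat\lambda\,\Pi_rG_tP_0 .
\]
This converges strongly to the same expression with $I$ in place of $\Pi_r$, and
additivity passes to the limit by the normality of $J_s$. Let $a$ be any
$a^{(r)}$, or the limit, and let $t\le1$. Then
\[
\|a_t\|\le(\|\kappa\|\bar\gamma_0+\|\lambda\|)\|c_t\|^{1/2}.
\]
Moreover $b:=\E a_t$ has the form $(G_tP_0)^*Z\,G_tP_0$ with $\|Z\|\le\|\kappa\|$.
So $b^*b$ and $bb^*$ are both at most $\|\kappa\|^2\|c_t\|c_t$. For $t=h_m$ this
gives $[b]_{m,p},[b^*]_{m,p}\le\|\kappa\|\gamma_m\gamma_p$. A sufficiently large
multiple of $\gamma$ therefore serves as $\rho$.
\end{proof}

Put $M^{(r)}=\Exp a^{(r)}$ and $M=\Exp a^{k,l}$. By Theorem~\ref{exp}(c),
$M^{(r)}_t\to M_t$ strongly. We need this convergence to survive multiplication
by the weight.

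\begin{lemma}\label{weighted}
Let $x\in\Dom\theta$, $u\in\init$ and $T\in\mathbb N$. Put
$\xi^r_s=j_s(x)M^{(r)}_su$ and $\xi_s=j_s(x)M_su$. Then $\Gamma\xi^r$ and
$\Gamma\xi$ are defined, and $\Pi_r\Gamma\xi^r\to\Gamma\xi$ in $L^2([0,T];\cH)$.
\end{lemma}

\begin{proof}
Choose $n$ with $\bar\rho_n\le1/80$. Let $1+g$ be any $M^{(r)}$, or $M$, and let
$\eta_s=(1+g_s)u$. Then $\eta_{s+h}-\eta_s=J_s(g_h)\eta_s$. By \eqref{chain1} with
$c=g_{h_m}^*g_{h_m}$, and Theorem~\ref{exp}(b),
\[
D_m(\eta)\le10\rho_nD^0_n(\eta)+\sum_{p=n+1}^m10\rho_pD_p(\eta)\qquad(m>n).
\]
Hence $D_m(\eta)\le20\rho_nD^0_n(\eta)$, which is bounded independently of $m$
and $r$. Next,
\[
j_{s+h}(x)\eta_{s+h}-j_s(x)\eta_s
=j_{s+h}(x)(\eta_{s+h}-\eta_s)+J_s\bigl((j_h(x)-x\ot I)P_0\bigr)\eta_s .
\]
The last term is $O(h^{1/2})$, by Theorem~\ref{known}(b). Therefore
$D_p(\xi^r)$ and $D_p(\xi)$ are bounded uniformly in $p$ and $r$, and
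Lemma~\ref{embed} applies to these paths. Since $\xi^r\to\xi$ pointwise, we have
$D^0_n(\xi^r-\xi)\to0$ and $D_p(\xi^r-\xi)\to0$ for each $p$. Dominated
convergence gives $N(\xi^r-\xi)\to0$, so $\Gamma\xi^r\to\Gamma\xi$. Finally,
$\Pi_r\to I$ strongly.
\end{proof}

\section{Feynman--Kac formulae}\label{s:FK}

We begin with the formula for general admissible cocycles, in which no
coefficients appear.

\begin{thm}\label{general}
Let $a^1$ and $a^2$ be admissible additive cocycles, let $M^i=\Exp a^i$, and let
$Y^i$ be a multiplier cocycle with $Y^iP_0=M^i$. Then
\begin{equation}\label{FK}
\cP_t(x):=(M^1_t)^*j_t(x)M^2_t=\E\bigl[(Y^1_t)^*j_t(x)Y^2_t\bigr]
\end{equation}
defines an ultraweakly continuous semigroup of normal completely bounded maps on
$\A$, and $\|\cP_t-\cP^0_t\|_{\mathrm{cb}}\to0$ as $t\to0^+$. It is completely
positive if $a^1=a^2$. With $\Phi_h(x):=(1+a^1_h)^*j_h(x)(1+a^2_h)$,
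\begin{equation}\label{product}
\bigl\|\cP_t-(\Phi_{h_m})^{t/h_m}\bigr\|_{\mathrm{cb}}\to0\quad\text{as }m\to\infty
\end{equation}
for every dyadic rational $t>0$.
\end{thm}

\begin{proof}
If $z_1,z_2\in\X_s$ and $z'_1,z'_2\in\X_t$ then
\[
\bigl(J_s(z_1')z_1\bigr)^*j_{s+t}(x)\,J_s(z_2')z_2
=z_1^*\,j_s\bigl(z_1'^*j_t(x)z_2'\bigr)\,z_2 .
\]
This gives the semigroup law. It also shows that $(\Phi_{h_m})^{t/h_m}$ is
obtained from \eqref{FK} on replacing each $M^i_t$ by the product in
Theorem~\ref{exp}(a), and \eqref{product} follows. The remaining assertions are
immediate from \eqref{FK} and the norm continuity of $M^1$ and $M^2$.
\end{proof}

Now let $(k_1,l_1)$ and $(k_2,l_2)$ be dominated by $V$. For $x\in\Dom\theta$, we
interpret \eqref{formal} as the form
\begin{align*}
\cG(x)[u,v]={}&\ip{u}{\cL(x)v}+\ip{l_1u}{\delta(x)v}+\ip{l_1u}{\pi(x)l_2v}
+\ip{\delta(x^*)u}{l_2v}\\
&+\ip{\kappa_1V^{1/2}u}{V^{1/2}xv}+\ip{V^{1/2}x^*u}{\kappa_2V^{1/2}v},
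\end{align*}
defined when $u$, $v$, $x^*u$ and $xv$ lie in $\Dom V^{1/2}$. Let $\cG_s(x)$ be
the form on $\cH$ obtained by applying $j_s$ to each operator in this
expression, with $l_i$ becoming $\jt_s(\lambda_i)j_s(V^{1/2})$.

\begin{thm}\label{main}
Let $V$ be a Dini--Kato weight for the QS flow $j$, and let $(k_1,l_1)$ and
$(k_2,l_2)$ be dominated by $V$. Let $\cP$ be the semigroup \eqref{FK} for
$a^i=a^{k_i,l_i}$.
\begin{enumerate}
\item[(a)] $\cP_t$ is the pointwise ultraweak limit of $\cP^{(r)}_t$, where
$\cP^{(r)}$ is the semigroup of Theorem~\ref{known}\textup{(c)} for the truncated
coefficients.
\item[(b)] For all $x\in\Dom\theta$ and $u,v\in\init$,
\[
\ip{u}{(\cP_t(x)-x)v}=\int_0^t\cG_s(x)\bigl[M^1_su,M^2_sv\bigr]\,ds,
\]
the integrand being defined almost everywhere and integrable.
\item[(c)] Let $x\in\Dom\theta$, and suppose that $x$ and $x^*$ leave
$\Dom V^{1/2}$ invariant and that the form $\cG(x)$ is given by an operator
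$y\in\A$. Then the weak*-generator of $\cP$ is defined at $x$, with value $y$.
\item[(d)] If $\beta\ge0$ and $k_i^*+k_i+l_i^*l_i\le\beta$ as forms, for $i=1,2$,
then $\|\cP_t\|_{\mathrm{cb}}\le e^{\beta t}$. If $k_1^*+l_1^*l_2+k_2=0$ as a form
then $\cP$ is unital. If $(k_1,l_1)=(k_2,l_2)$ then $\cP$ is completely positive.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Proposition~\ref{bdd}, $\cP^{(r)}_t(x)=(M^{1,(r)}_t)^*j_t(x)M^{2,(r)}_t$,
and $M^{i,(r)}_t\to M^i_t$ strongly and boundedly.

(b) By Theorem~\ref{known}(c), the identity holds with $\cP^{(r)}$, $M^{i,(r)}$
and $V_r^{1/2}$ in place of $\cP$, $M^i$ and $V^{1/2}$. Put
$\xi^r=M^{1,(r)}_\cdot u$ and $\eta^r=M^{2,(r)}_\cdot v$. The integral of each of
its six terms is an $L^2$-inner product between fixed bounded multiplication
operators applied to two of the paths
\[
\xi^r,\quad\eta^r,\quad\Pi_r\Gamma\xi^r,\quad\Pi_r\Gamma\eta^r,\quad
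\Pi_r\Gamma(\widehat{x^*}\xi^r),\quad\Pi_r\Gamma(\widehat x\eta^r).
\]
The first two converge in $L^2$ by bounded convergence. The others converge by
Lemma~\ref{weighted}, applied to $1$, $x^*$ and $x$. Let $r\to\infty$ and use (a).

(c) By the closed graph theorem, $x_V:=V^{1/2}xV^{-1/2}$ is bounded. It commutes
with $\A'$, so lies in $\A$, and $xV^{-1/2}=V^{-1/2}x_V$. The same holds for
$x^*$. The hypothesis is therefore an identity between bounded operators:
\begin{align*}
V^{-1/2}yV^{-1/2}={}&V^{-1/2}\cL(x)V^{-1/2}+\lambda_1^*\delta(x)V^{-1/2}
+\lambda_1^*\pi(x)\lambda_2\\
&+V^{-1/2}\delta(x^*)^*\lambda_2+\kappa_1^*x_V+((x^*)_V)^*\kappa_2 .
\end{align*}
Apply $j_s$, noting that $j_s(V^{-1/2})$ is the inverse of $j_s(V^{1/2})$. This
gives $\cG_s(x)[\xi,\eta]=\ip{\xi}{j_s(y)\eta}$ for $\xi,\eta\in\Dom j_s(V^{1/2})$.
By (b), $\cP_t(x)-x=\int_0^t\cP_s(y)\,ds$, as required.

(d) The truncations are the compressions of the coefficients by $e_r$, so they
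inherit each hypothesis. Theorem~\ref{known} gives the first two conclusions for
$\cP^{(r)}$, and they pass to $\cP$ by (a). The third is clear from \eqref{FK}.
\end{proof}

\begin{rems}
For $V=1$, parts (c) and (d) are Theorem~8.1 of \cite{BLS}. For general $V$, take
$\lambda_1=\lambda_2=\lambda$ and
$\kappa_1=\kappa_2=iH-\frac12\lambda^*\lambda$ with $H=H^*\in\A$. The result is a
completely positive Markov semigroup with unbounded drift and Hamiltonian, for
which no separate conservativity criterion is needed.

We do not describe the full domain of the generator, and (b) and (c) say little
when $\Dom\theta$ is small. However, $\cP$ is always determined by (a), or by
\eqref{product}.
\end{rems}

\begin{example}
Let $\A$ be the von Neumann algebra of a noncommutative $d$-torus, with trace
$\tr$ and canonical action $\alpha$ of $\mathbb T^d$. Let $j_t=\alpha_{B_t}$,
where $B$ is $d$-dimensional Brownian motion. The average of $\alpha_z(x)$ over
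$\mathbb T^d$ is $\tr(x)1$. So the heat kernel bound gives
$\cP^0_s(x)\le Cs^{-d/2}\tr(x)$ for $x\ge0$ and $s\le1$. Suppose that
$V\in L^\nu(\A,\tr)$ with $\nu>\max\{1,d/2\}$. Using
$V_r\le R+R^{1-\nu}V_r^\nu$ with $R=s^{-d/2\nu}$, we find that
$\|c_t\|=O(t^{1-d/2\nu})$. Theorem~\ref{main} thus applies to all $k_i\in L^\nu$
and all $l_i$ with entries in $L^{2\nu}$: take
$V=1+\sum_i(|k_i|+|k_i^*|+l_i^*l_i)$.

Similarly, for translation by Brownian motion on $B(L^2(\mathbb R^d))$,
multiplication by $1+|x|^{-\nu}$ is a Dini--Kato weight when $0<\nu<\min\{2,d\}$.
Here $\kappa_i$ and $\lambda_i$ may be arbitrary bounded operators.
\end{example}

\begin{example}
Theorem~\ref{general} also covers coefficients which are not forms. Let $v\in\A$
satisfy $\|\cP^0_t(v)-v\|=O(t^\alpha)$ and $\|\cP^0_t(v^*v)-v^*v\|=O(t^{\alpha'})$,
where $\alpha>1/2$ and $\alpha'>0$. Then $a_t=j_t(v)P_0-v$ is an additive cocycle
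satisfying \eqref{suff}. Its coefficients are formally $k=\cL(v)$ and
$l=\delta(v)$, although $v$ need not lie in $\Dom\theta$.
\end{example}

\section{Sharpness of the Dini condition}\label{s:sharp}

The examples below borrow a mechanism from linear systems theory: a system whose
Hankel operator is small may still be destabilised by output feedback.

\begin{thm}\label{sharp}
Let $(\rho_m)_{m\ge0}$ be positive and nonincreasing, with $2^{m/4}\rho_m$
nondecreasing and $\sum\rho_m=\infty$. There exist a QS flow with
$\noise=\mathbb C$, a selfadjoint operator $V\ge1$ affiliated to $\A$ with
$\|c_{h_m}\|=O(\rho_m^2)$, and a pair $(0,l)$ dominated by $V$, such that the
following holds for $l_2=l$ and $k_1=k_2=l_1=0$. No ultraweakly continuous
semigroup of normal maps satisfies Theorem~\ref{main}\textup{(c)}, and
$\sup_r\|\cP^{(r)}_t\|=\infty$ for every $t>0$.
\end{thm}

\begin{proof}
Choose disjoint finite sets $Z_1,Z_2,\dots$ of nonnegative integers with
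$\sum_{m\in Z_n}\rho_m\ge2$. Fix $n$ for the moment. Let
$\mathsf e_n\subset L^2(\mathbb R_+)$ be the span of the functions $e^{-2^my}$ for
$m\in Z_n$, and let $D$ be differentiation on $\mathsf e_n$. Define
$\beta,\phi\in\mathsf e_n$ by
\[
\ip{\beta}{u}=u(0),\qquad\phi(y)=\sum_{m\in Z_n}\rho_m2^me^{-2^my}.
\]
Integration by parts gives $D+D^*=-\dyad\beta\beta$. On
$\init_n=\mathbb C\omega\oplus\mathsf e_n$, with $\omega$ a unit vector, put
$L=\dyad\omega\beta$ and $K=0\oplus D^*$. Then $K+K^*+L^*L=0$. So there is a QS
flow on the matrix algebra $B(\init_n)$ with structure maps
\[
\cL(x)=L^*xL+K^*x+xK,\qquad\delta(x)=xL-Lx,\qquad\pi(x)=x
\]
(\cite{BLS}, Theorem~1.9). Let $j$ be the direct sum of these flows, on the von
Neumann algebra $\A=\bigoplus_nB(\init_n)$. Set
\[
V=1+\bigoplus_n\dyad\phi\phi,\qquad l=-\bigoplus_n\dyad\omega\phi .
\]
Since $l^*l=V-1$, the pair $(0,l)$ is dominated by $V$.

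We first estimate $c_t$. For $x\in B(\mathsf e_n)$ we have $\cL(x)=Dx+xD^*$, so
\[
\cP^0_s(\dyad\phi\phi)=\dyad{\phi(\cdot+s)}{\phi(\cdot+s)} .
\]
Hence $\|c_t\|\le t+\sup_n\|H_n\|^2$, where $H_n:L^2(\mathbb R_+)\to L^2[0,t]$ has
kernel $\phi(s+y)$. Let $t=h_p$. As $\sum_m2^me^{-2^my}\le2/y$, the terms of $\phi$
with $m\ge p$ contribute a nonnegative kernel bounded by $2\rho_p/(s+y)$. By
Hilbert's inequality, this has norm at most $7\rho_p$. Each term with $m<p$
contributes a rank-one operator of norm at most
$\rho_m2^{(m-p)/2}\le\rho_p2^{(m-p)/4}$. Thus $\|H_n\|=O(\rho_p)$, uniformly in
$n$. Also $h_p=O(\rho_p^2)$, so $\|c_{h_p}\|=O(\rho_p^2)$.

Next we exhibit large eigenvalues. For $\mu>0$,
\[
\ip{\phi}{(\mu-D^*)^{-1}\beta}=\sum_{m\in Z_n}\frac{\rho_m2^m}{\mu+2^m}.
\]
This is at least $1$ when $\mu=2^{\min Z_n}$, and tends to $0$ as $\mu\to\infty$.
So it equals $1$ at some $\mu_n\ge2^{\min Z_n}$. Then $(\mu_n-D^*)^{-1}\beta$ is an
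eigenvector of $B:=D^*+\dyad\beta\phi$ with eigenvalue $\mu_n$. Choose a nonzero
$\psi\in\mathsf e_n$ with $B^*\psi=\mu_n\psi$, and let $x_n=\dyad\omega\psi$. Being
supported in one summand, $x_n$ lies in $\Dom\theta$, and $x_n$ and $x_n^*$
preserve $\Dom V^{1/2}$. Since $x_n\omega=0$ and $K^*\omega=0$,
\[
\cG(x_n)=\cL(x_n)+(L^*x_n-x_nL^*)l=x_nD^*+x_n\dyad\beta\phi=\mu_nx_n .
\]
A semigroup satisfying Theorem~\ref{main}(c) would therefore have
$\cP_t(x_n)=e^{\mu_nt}x_n$ for all $n$. As $\mu_n\to\infty$, this contradicts the
boundedness of $\cP_t$. Finally, for each $n$, the truncation $l^{(r)}$ agrees
with $l$ on $\init_n$ once $r$ is large, and then
$\|\cP^{(r)}_t\|\ge e^{\mu_nt}$.
\end{proof}

\begin{rem}
The choice $\rho_m=1/(m+6)$ gives a counterexample with
$\|c_t\|=O(|\log t|^{-2})$, whereas Theorem~\ref{main} applies whenever
$\|c_t\|=O(|\log t|^{-\alpha})$ for some $\alpha>2$. Thus Theorem~\ref{main} does
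not reach the whole of the classical Kato class, and no theorem valid for all QS
flows can do so under the condition $\|c_t\|\to0$ alone.
\end{rem}

\end{document}
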